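\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ihat}{\widehat{\mathfrak{I}}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Hhat}{\widehat{H}}
\newcommand{\Th}{\Theta^3_{\Z}}
\newcommand{\SF}{\Theta_{\mathrm{SF}}}
\newcommand{\AR}{\Theta_{\mathrm{AR}}}
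\newcommand{\Tb}{\overline{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}

\title[The homology cobordism group modulo Seifert spaces]{An infinite-rank summand of the homology cobordism group modulo Seifert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quotient of the three-dimensional homology cobordism group by the span of the Seifert fibered spheres has a $\Z^\infty$-summand. This answers Problem M of \c{S}avk's survey. Hendricks, Hom, Stoffregen, and Zemke had shown that the quotient has a $\Z^\infty$-subgroup. The proof uses a new two-parameter family of integer-valued homomorphisms. We obtain these by reducing the standard complexes of Dai, Hom, Stoffregen, and Truong modulo a power of $U$ and comparing them from the end opposite to the nontorsion tower.
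\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the homology cobordism group $\Th$ was learned from Seifert fibered spaces. The $\Z^\infty$-subgroup of Furuta \cite{Furuta} and Fintushel--Stern \cite{FS}, the $\Z$-summand of Fr{\o}yshov \cite{Froyshov}, and the $\Z^\infty$-summand of Dai, Hom, Stoffregen, and Truong \cite{DHST} are all spanned by Brieskorn spheres. Let $\SF$ be the subgroup generated by Seifert fibered homology spheres. The quotient $\Th/\SF$ measures what these examples miss.

This quotient was first shown to be nontrivial by Hendricks, Hom, Stoffregen, and Zemke \cite{HHSZ1}, who later found a $\Z^\infty$-subgroup in it \cite{HHSZ2}. Recently, Mares, Nozaki, and Taniguchi \cite{MNT} proved that even graph manifolds fail to generate $\Th$. These results do not produce a summand. For that one needs integer-valued homomorphisms which vanish on every Seifert space, and the known homomorphisms are unsuited to this (see Remark~\ref{rem:old}). \c{S}avk \cite[Problem M]{Savk} asks whether $\Th/\SF$ contains a $\Z^\infty$-summand. We show that it does:

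\begin{theorem}\label{thm:main}
The group $\Th/\SF$ has a direct summand isomorphic to $\Z^\infty$.
\end{theorem}

The summand is explicit. For integers $1 \leq j < k$ with $n = j + k$ odd, set
\begin{equation}\label{eq:Y}
Y_{j,k} = S^3_{+1}\big(T_{2,4j-1} \,\#\, {-2T_{2n,2n+1}} \,\#\, T_{2n,4n+1}\big).
\end{equation}
Let $\AR \supseteq \SF$ be the span of the almost-rational plumbed homology spheres.

\begin{theorem}\label{thm:explicit}
The classes of the $Y_{j,k}$ form a basis for a free direct summand of $\Th/\SF$, and likewise for a free direct summand of $\Th/\AR$.
\end{theorem}

The manifolds $Y_{1,k}$ are exactly those of \cite{HHSZ2}. Thus the subgroup found there is itself a summand, and the quotient by it still has a summand of infinite rank.

Our method comes from \cite{DHST}. Starting from involutive Heegaard Floer homology \cite{HM, HMZ}, that paper defines a homomorphism $\hhat \colon \Th \to \Ihat$ by remembering the involution only modulo $U$. This loss of information makes the target totally ordered. As a result, each element of $\Ihat$ has a unique \emph{standard} representative
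\[
\cC(a_1, b_2, \ldots, a_{2m-1}, b_{2m}), \qquad a_i \in \{-,+\}, \quad b_i \in \Z \setminus \{0\},
\]
and the signed count $\phi_j$ of the symbols $b_i = \pm j$ is a homomorphism. For a sum of Seifert spaces, the sequence $|b_2|, |b_4|, \ldots$ is nonincreasing \cite[Theorem 8.1]{DHST}. All of the examples in \cite{HHSZ1, HHSZ2} are detected through the shape of their symbol sequences. The $\phi_j$, however, ignore the order of the symbols, and no general formula for the group law is available to suggest additive invariants that do not.

We apply the idea of discarding information a second time, now by remembering the differential only modulo $U^{k+1}$. This breaks a standard complex apart at each symbol with $|b_i| > k$. It also creates new towers, so that the distinguished tower at the beginning of the complex can no longer be recognized. The \emph{last} generator can still be recognized, since it carries the $\omega$-homology. Comparing complexes lexicographically from that end leads to our main algebraic result.

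\begin{theorem}\label{thm:trunc}
For $k \geq 0$, let $\tr_k \colon \Ihat \to \Ihat$ send a standard complex to its longest final segment $\cC(a_{2r+1}, b_{2r+2}, \ldots, a_{2m-1}, b_{2m})$ in which every $|b_i| \leq k$. Then $\tr_k$ is a homomorphism.
\end{theorem}

Given a standard complex $\cC$, write $M_i = \max\{|b_l| : l \geq i\}$. For $1 \leq j \leq k$, define
\begin{equation}\label{eq:psi}
\psi_{j,k}(\cC) = \#\{i : b_i = j,\ M_i = k\} - \#\{i : b_i = -j,\ M_i = k\}.
\end{equation}
When $j < k$, this counts only symbols which are followed by a longer one. We will see that $\psi_{j,k} = \phi_j \circ (\tr_k - \tr_{k-1})$, so that $\psi_{j,k}$ is a homomorphism.

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:explicit}]
Let $\mathcal{P}$ be the set of pairs $1 \leq j < k$ with $j + k$ odd, and put $g_{j,k} = -\psi_{j,k} \circ \hhat$. By Theorem~\ref{thm:psi}, these maps assemble into a homomorphism
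\[
\vec{g} \colon \Th \to \bigoplus_{(j,k) \in \mathcal{P}} \Z
\]
which vanishes on $\AR$. By Corollary~\ref{cor:Y}, we have $\hhat(Y_{j,k}) = \cC(+,-j,+,-k)$. Formula \eqref{eq:psi} then shows that $\vec{g}(Y_{j,k})$ is the basis vector indexed by $(j,k)$. Sending this vector back to the class of $Y_{j,k}$ gives a section of the map induced by $\vec{g}$ on either quotient.
\end{proof}

\subsection*{Organization} Section~\ref{sec:2} collects the facts about $\Ihat$ that we need. In Section~\ref{sec:3}, we introduce an equivalence relation on complexes over $\F[U]/U^{k+1}$ and show that it distinguishes standard complexes with short arrows. We prove Theorem~\ref{thm:trunc} and construct the $\psi_{j,k}$ in Section~\ref{sec:4}, and compute $\hhat(Y_{j,k})$ in Section~\ref{sec:5}. Section~\ref{sec:6} contains examples and further applications.

\section{Almost Local Equivalence}\label{sec:2}

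Nothing in this section is new. We write $\F = \Z/2\Z$, and our references to \cite{DHST} use the numbering of its arXiv version.

\subsection{Almost $\iota$-complexes}
Every almost $\iota$-complex is locally equivalent to a reduced one \cite[Lemma 3.21]{DHST}, so we give the definitions only in the reduced case (see \cite[Lemma 3.23]{DHST}).

\begin{definition}
A \emph{(reduced) almost $\iota$-complex} is a finitely generated, free, $\Z$-graded chain complex $\cA$ over $\F[U]$, where $\deg U = -2$, together with a grading-preserving $\F[U]$-linear map $\omega \colon \cA \to \cA$. We require that
\[
\partial \equiv 0 \bmod U, \qquad \omega^2 \equiv 0 \bmod U, \qquad U^{-1}H_*(\cA) \cong \F[U,U^{-1}],
\]
and that the highest nontorsion class in $H_*(\cA)$ lie in grading zero. A \emph{local map} is a grading-preserving chain map which commutes with $\omega$ modulo $U$ and induces an isomorphism on $U^{-1}H_*$. Two complexes are \emph{locally equivalent} if there are local maps in both directions.
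\end{definition}

On a tensor product, $\omega$ acts by
\begin{equation}\label{eq:tensor}
\omega \otimes 1 + 1 \otimes \omega + \omega \otimes \omega.
\end{equation}
The local equivalence classes form an abelian group $\Ihat$ under tensor product, which we write additively. For a homology sphere $Y$, take a reduced model of $\mathit{CF}^-(Y)$, shift its grading, and let $\omega = 1 + \iota$, where $\iota$ is the involution of Hendricks and Manolescu \cite{HM}. This defines the homomorphism $\hhat \colon \Th \to \Ihat$ \cite[Section 3.1]{DHST}.

\subsection{Standard complexes}
The \emph{standard complex} $\cC(a_1, b_2, \ldots, a_{2m-1}, b_{2m})$ has a basis $T_0, \ldots, T_{2m}$, with $T_0$ in grading zero. Each symbol contributes one arrow:
\begin{align*}
\omega T_{i-1} &= T_i && \text{if } a_i = -, & \partial T_{i-1} &= U^{|b_i|} T_i && \text{if } b_i < 0, \\
\omega T_i &= T_{i-1} && \text{if } a_i = +, & \partial T_i &= U^{|b_i|} T_{i-1} && \text{if } b_i > 0.
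\end{align*}
All other values of $\omega$ and $\partial$ on the basis are zero. The empty sequence gives the identity element of $\Ihat$. The torsion submodule of the homology is $\bigoplus_i \F[U]/U^{|b_i|}$. We call a standard complex \emph{$k$-short} if $|b_i| \leq k$ for all $i$.

We use the following four results.

\begin{theorem}\label{thm:background}
\leavevmode
\begin{enumerate}
\item Each almost $\iota$-complex is locally equivalent to exactly one standard complex \cite[Theorems 4.6 and 6.2]{DHST}.
\item A local map from a standard complex to itself is an isomorphism \cite[Lemma 6.15]{DHST}.
\item For each $j \geq 1$, the function
\[
\phi_j = \#\{i : b_i = j\} - \#\{i : b_i = -j\}
\]
is a homomorphism from $\Ihat$ to $\Z$ \cite[Theorem 7.18]{DHST}.
\item The subgroups $\hhat(\SF)$ and $\hhat(\AR)$ coincide, and are generated by the classes $X_i = \cC(-,i)$ for $i \geq 1$ \cite[Theorem 1.1]{DS}, \cite[Theorem 7.19]{DHST}.
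\end{enumerate}
\end{theorem}

The class $X_i$ is realized by the Brieskorn sphere $\Sigma(2i+1, 4i+1, 4i+3)$.

\section{Reduction Modulo $U^{k+1}$}\label{sec:3}

Fix $k \geq 1$, and let $R_k = \F[U]/U^{k+1}$. In this section we forget all gradings.

\subsection{$\omega$-local equivalence}
Over $R_k$ it makes no sense to invert $U$. We replace $U^{-1}H_*$ by the $\omega$-homology, which was introduced in \cite[Section 7.2]{DHST} for a different purpose.

\begin{definition}
A \emph{$k$-complex} is a finitely generated free $R_k$-module $\cA$, equipped with an $R_k$-linear differential $\partial$ and a linear map $\omega \colon \cA/U \to \cA/U$ satisfying $\omega^2 = 0$. Its \emph{$\omega$-homology} is $H_\omega(\cA) = \ker \omega / \im \omega$. A \emph{morphism} of $k$-complexes is an $R_k$-linear chain map whose reduction modulo $U$ commutes with $\omega$. It is \emph{$\omega$-local} if it induces an isomorphism on $H_\omega$. We write $\cA \approx_k \cB$ if there are $\omega$-local morphisms in both directions.
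\end{definition}

The relation $\approx_k$ is an equivalence relation. Tensor products of $k$-complexes are taken over $R_k$, with $\omega$ given by \eqref{eq:tensor}. We regard an almost $\iota$-complex as a $k$-complex by reducing it modulo $U^{k+1}$. This operation respects tensor products and takes local maps to morphisms.

In a standard complex, the $\omega$-arrows pair off the generators $T_0, \ldots, T_{2m-1}$. Hence its $\omega$-homology is one-dimensional and is spanned by $T_{2m}$.

\begin{lemma}\label{lem:kunneth}
There is a natural isomorphism $H_\omega(\cA) \otimes H_\omega(\cB) \cong H_\omega(\cA \otimes \cB)$. In particular, if $\cA \approx_k \cA'$ and $\cB \approx_k \cB'$, then $\cA \otimes \cB \approx_k \cA' \otimes \cB'$.
\end{lemma}

\begin{proof}
If $\omega y = 0$, then $\omega(x \otimes y) = \omega x \otimes y$, and similarly with the factors exchanged. So $[x] \otimes [y] \mapsto [x \otimes y]$ is well-defined and natural. The involution $1 + \omega$ makes $\cA/U$ an $\F[\Z/2]$-module, and \eqref{eq:tensor} describes the diagonal action on a tensor product. Every $\F[\Z/2]$-module is the sum of a trivial module and a free one. Free modules have no $\omega$-homology, and the tensor product of a free module with any module is free. We may therefore assume that both modules are trivial, in which case the claim is clear. By naturality, a tensor product of $\omega$-local morphisms is $\omega$-local.
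\end{proof}

A local equivalence need not be $\omega$-local, because $H_\omega$ is not an invariant of the local equivalence class. It is $\omega$-local in the one situation we need.

\begin{lemma}\label{lem:product}
Let $\cC$ and $\cC'$ be standard complexes, and let $\cC''$ be the standard complex locally equivalent to $\cC \otimes \cC'$. Then:
\begin{enumerate}
\item $\cC'' \approx_k \cC \otimes \cC'$.
\item If $\cC$ and $\cC'$ are $k$-short, then so is $\cC''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose local maps $f \colon \cC'' \to \cC \otimes \cC'$ and $g \colon \cC \otimes \cC' \to \cC''$. By Theorem~\ref{thm:background}(2), the composition $gf$ is an isomorphism. Since it commutes with $\omega$ modulo $U$, it induces an isomorphism of $H_\omega(\cC'') \cong \F$. By Lemma~\ref{lem:kunneth}, $H_\omega(\cC \otimes \cC')$ is also one-dimensional. Hence $f$ and $g$ are both $\omega$-local, which proves (1).

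If $\cC$ and $\cC'$ are $k$-short, the K\"unneth formula over $\F[U]$ shows that $U^k$ annihilates the torsion in $H_*(\cC \otimes \cC')$. Since $f$ is injective on homology, $U^k$ also annihilates the torsion in $H_*(\cC'')$. This proves (2).
\end{proof}

\subsection{The reversed lexicographic order}
We now show that $\approx_k$ distinguishes $k$-short standard complexes. The argument adapts \cite[Lemmas 4.4 and 4.5]{DHST}, run from the opposite end and over $R_k$.

Let $\cC$ be a standard complex with symbols $t_1, \ldots, t_{2m}$, where we identify the signs $\pm$ with $\pm 1$. Relabel the generators by $\Tb_i = T_{2m-i}$. The \emph{reversed word} of $\cC$ is the sequence $(w_1, \ldots, w_{2m+1})$ given by
\[
w_i = -t_{2m+1-i} \quad \text{for } 1 \leq i \leq 2m, \qquad w_{2m+1} = 0.
\]
For $i \leq 2m$, the letter $w_i$ records the arrow between $\Tb_{i-1}$ and $\Tb_i$. This is a $\partial$-arrow of length $|w_i|$ when $i$ is odd, and an $\omega$-arrow when $i$ is even. It points toward $\Tb_i$ exactly when $w_i < 0$. We order the letters as in \cite{DHST}, by
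\[
-1 <^! -2 <^! -3 <^! \cdots <^! 0 <^! \cdots <^! 3 <^! 2 <^! 1,
\]
and we order reversed words lexicographically.

\begin{lemma}\label{lem:order}
Let $\cC$ and $\cC'$ be $k$-short standard complexes with reversed words $w$ and $w'$. If there is an $\omega$-local morphism of $k$-complexes $f \colon \cC \to \cC'$, then $w \leq w'$.
\end{lemma}

\begin{proof}
Write $\langle x, \Tb_i' \rangle \in R_k$ for the coefficient of $\Tb_i'$ in $x \in \cC'$, and put $c_i = \langle f\Tb_i, \Tb_i' \rangle$. Modulo $U$, the element $f\Tb_0$ represents the nonzero class in $H_\omega(\cC')$. Since $\Tb_0'$ does not appear in any element of $\im \omega$, it follows that $c_0$ is a unit.

Now suppose that $w$ and $w'$ have the same first $i$ letters, all nonzero, and that $c_i$ is a unit. We claim that $w_{i+1} \leq^! w'_{i+1}$, and that $c_{i+1}$ is a unit if $w_{i+1} = w'_{i+1} \neq 0$. The lemma follows from this claim by induction.

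First let $i$ be even. The only $\partial$-arrow that can meet $\Tb_i$ is the one recorded by $w_{i+1}$, and similarly for $\Tb_i'$. There are three cases.
\begin{enumerate}
\item Suppose $w'_{i+1} = -\ell' < 0$, so that $\partial \Tb_i' = U^{\ell'} \Tb'_{i+1}$. No other generator of $\cC'$ has $\Tb'_{i+1}$ in its differential. Hence
\[
\langle f \partial \Tb_i, \Tb'_{i+1} \rangle = \langle \partial f \Tb_i, \Tb'_{i+1} \rangle = U^{\ell'} c_i,
\]
which is nonzero because $\ell' \leq k$. In particular $\partial \Tb_i \neq 0$, so $w_{i+1} = -\ell$ for some $\ell > 0$, and $U^\ell c_{i+1} = U^{\ell'} c_i$. This forces $\ell \leq \ell'$, that is, $w_{i+1} \leq^! w'_{i+1}$. If $\ell = \ell'$, it also forces $c_{i+1}$ to be a unit.
\item Suppose $w_{i+1} = \ell > 0$, so that $\partial \Tb_{i+1} = U^\ell \Tb_i$. Then
\[
\langle \partial f \Tb_{i+1}, \Tb_i' \rangle = \langle f \partial \Tb_{i+1}, \Tb_i' \rangle = U^\ell c_i,
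\]
which is nonzero because $\ell \leq k$. So some $\partial$-arrow ends at $\Tb_i'$. This means that $w'_{i+1} = \ell' > 0$ and $U^{\ell'} c_{i+1} = U^\ell c_i$. Thus $\ell' \leq \ell$, that is, $w_{i+1} \leq^! w'_{i+1}$. Again $c_{i+1}$ is a unit if $\ell = \ell'$.
\item Otherwise $w_{i+1} \leq 0 \leq w'_{i+1}$. Then $w_{i+1} \leq^! w'_{i+1}$, with equality only if both letters are zero.
\end{enumerate}

Now let $i$ be odd. Both $w_{i+1}$ and $w'_{i+1}$ are $\pm 1$, and we work modulo $U$.
\begin{enumerate}
\item If $w'_{i+1} = -1$, then $\langle f\omega \Tb_i, \Tb'_{i+1} \rangle \equiv \langle \omega f \Tb_i, \Tb'_{i+1} \rangle \equiv c_i \equiv 1$. So $\omega \Tb_i \neq 0$, which gives $w_{i+1} = -1$ and $c_{i+1} \equiv 1$.
\item If $w_{i+1} = +1$, then $\langle \omega f \Tb_{i+1}, \Tb_i' \rangle \equiv \langle f \omega \Tb_{i+1}, \Tb_i' \rangle \equiv c_i \equiv 1$. So an $\omega$-arrow ends at $\Tb_i'$, which gives $w'_{i+1} = +1$ and $c_{i+1} \equiv 1$.
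\item Otherwise $w_{i+1} = -1 <^! +1 = w'_{i+1}$.
\end{enumerate}
This proves the claim.
\end{proof}

Applying the lemma in both directions, we obtain:

\begin{theorem}\label{thm:unique}
If $\cC$ and $\cC'$ are $k$-short standard complexes and $\cC \approx_k \cC'$, then $\cC = \cC'$. \qed
\end{theorem}

\section{Homomorphisms from $\Ihat$ to $\Z$}\label{sec:4}

\subsection{Truncation}
Let $\cC = \cC(a_1, b_2, \ldots, a_{2m-1}, b_{2m})$, and let $2r$ be the largest index with $|b_{2r}| > k$. If there is no such index, take $r = 0$. As in the introduction, we set
\[
\tr_k \cC = \cC(a_{2r+1}, b_{2r+2}, \ldots, a_{2m-1}, b_{2m}).
\]
This is a $k$-short standard complex. By Theorem~\ref{thm:background}(1), $\tr_k$ is a well-defined function from $\Ihat$ to itself. Note that $\tr_0 = 0$.

\begin{lemma}\label{lem:suffix}
For every standard complex $\cC$ and every $k \geq 1$, we have $\cC \approx_k \tr_k \cC$.
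\end{lemma}

\begin{proof}
We may assume $r > 0$. The $\partial$-arrow between $T_{2r-1}$ and $T_{2r}$ vanishes modulo $U^{k+1}$. As a $k$-complex, $\cC$ is therefore the direct sum
\[
\operatorname{span}\{T_0, \ldots, T_{2r-1}\} \oplus \operatorname{span}\{T_{2r}, \ldots, T_{2m}\}.
\]
The second summand is $\tr_k \cC$. The first has no $\omega$-homology, since its generators are paired off by $\omega$-arrows. Thus the inclusion of the second summand and the projection onto it are both $\omega$-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
We may assume $k \geq 1$. Let $\cC$ and $\cC'$ be standard complexes, and put $\cS = \tr_k \cC$ and $\cS' = \tr_k \cC'$. Let $\cC''$ and $\cS''$ be the standard complexes locally equivalent to $\cC \otimes \cC'$ and $\cS \otimes \cS'$, respectively. We must show that $\tr_k \cC'' = \cS''$. We have
\[
\tr_k \cC'' \;\approx_k\; \cC'' \;\approx_k\; \cC \otimes \cC' \;\approx_k\; \cS \otimes \cS' \;\approx_k\; \cS''.
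\]
The first equivalence is Lemma~\ref{lem:suffix}. The second and fourth are Lemma~\ref{lem:product}(1), and the third follows from Lemmas~\ref{lem:kunneth} and \ref{lem:suffix}. The complex $\tr_k \cC''$ is $k$-short by definition, and $\cS''$ is $k$-short by Lemma~\ref{lem:product}(2). By Theorem~\ref{thm:unique}, they are equal.
\end{proof}

\subsection{A decomposition of $\Ihat$}
For $k \geq 1$, let $\Ihat_k$ consist of the identity together with all $k$-short standard complexes whose last symbol is $\pm k$. Set
\[
\pr_k = \tr_k - \tr_{k-1}.
\]

\begin{theorem}\label{thm:decomp}
Each $\Ihat_k$ is a subgroup, and $\Ihat = \bigoplus_{k \geq 1} \Ihat_k$. The projection onto $\Ihat_k$ is $\pr_k$.
\end{theorem}

\begin{proof}
It is immediate from the definition that $\tr_k \circ \tr_l = \tr_{\min(k,l)}$. Together with Theorem~\ref{thm:trunc}, this shows that the $\pr_k$ are mutually orthogonal idempotent endomorphisms. Any given element is fixed by $\tr_k$ for all large $k$. So only finitely many $\pr_k$ are nonzero on it, and their values sum to that element. Finally, the image of $\pr_k$ consists of those $x$ with $\tr_k x = x$ and $\tr_{k-1} x = 0$, and this set is $\Ihat_k$.
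\end{proof}

\begin{theorem}\label{thm:psi}
The functions $\psi_{j,k}$ of \eqref{eq:psi} are homomorphisms from $\Ihat$ to $\Z$. Only finitely many of them are nonzero on any given element. If $j < k$, then $\psi_{j,k}$ vanishes on $\hhat(\AR)$.
\end{theorem}

\begin{proof}
A symbol $b_i$ belongs to the final segment defining $\tr_k \cC$ exactly when $M_i \leq k$. Hence
\[
\psi_{j,k}(\cC) = \phi_j(\tr_k \cC) - \phi_j(\tr_{k-1} \cC).
\]
The right-hand side is additive by Theorems~\ref{thm:trunc} and \ref{thm:background}(3). The second assertion is clear from \eqref{eq:psi}. For the third, \eqref{eq:psi} gives $\psi_{j,k}(X_i) = 0$ unless $i = j = k$, and the $X_i$ generate $\hhat(\AR)$ by Theorem~\ref{thm:background}(4).
\end{proof}

\section{A Family of Surgeries}\label{sec:5}

We now compute $\hhat(Y_{j,k})$. The case $j = 1$ is the main calculation of \cite[Section 3]{HHSZ2}. We take from there the local equivalence class of the knot
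\[
K_n = -2T_{2n,2n+1} \,\#\, T_{2n,4n+1},
\]
and replace the trefoil used there by an arbitrary L-space knot.

\subsection{Involutive knot Floer complexes}
We regard the knot Floer complex as a complex over $\F[\cU, \cV]$, with Maslov grading $\gr$ and Alexander grading $A$. The variables have $(\gr, A)(\cU) = (-2,-1)$ and $(\gr, A)(\cV) = (0,1)$. The part $A_s(K)$ in Alexander grading $s$ is a free complex over $\F[U]$, where $U = \cU\cV$. The involution $\iota_K$ exchanges $\cU$ and $\cV$ and takes $A_s$ to $A_{-s}$. Let $\Phi$ and $\Psi$ be the formal derivatives of $\partial$ with respect to $\cU$ and $\cV$. We use the following facts.

\begin{enumerate}
\item[(a)] The $\iota$-complex of $S^3_{+1}(K)$ is locally equivalent to $(A_0(K), \iota_K)$. Its local equivalence class depends only on that of the $\iota_K$-complex of $K$ \cite[Theorem 1.6]{HHSZ1}.
\item[(b)] The $\iota_K$-complex of a connected sum is the tensor product, with involution $(\iota_1 \otimes \iota_2)(1 + \Psi \otimes \Phi)$. This product respects local equivalence \cite{Zemke}.
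\item[(c)] For odd $n \geq 3$, the $\iota_K$-complex of $K_n$ is locally equivalent to the following complex $\cB_n$ \cite[Section 3.2]{HHSZ2}:
\[
\begin{array}{c|c|c|c}
 & \partial & \iota & (\gr, A) \\ \hline
\alpha & 0 & \alpha + (\cU\cV)^{n-1}\epsilon & (0,0) \\
\beta & \cU^n \gamma + \cV^n \delta & \beta + \alpha & (0,0) \\
\gamma & \cV^n \epsilon & \delta & (2n-1, n) \\
\delta & \cU^n \epsilon & \gamma & (-1,-n) \\
\epsilon & 0 & \epsilon & (2n-2, 0)
\end{array}
\]
\item[(d)] If $L$ has a positive L-space surgery, then $H_*(A_s(L)) \cong \F[U]$ for every $s$ \cite{OS}. The generator lies in grading $-2V_s(L)$, and $V_{-s}(L) = V_s(L) + s$. Multiplication by $\cU$ or $\cV$ is injective on these homology groups.
\end{enumerate}

\subsection{The computation}

\begin{proposition}\label{prop:surgery}
Let $n \geq 3$ be odd, and let $L$ be a knot with a positive L-space surgery. Put $j = V_0(L) - V_n(L)$ and $k = n - j$, and suppose that $j$ and $k$ are positive. Then
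\[
\hhat\big(S^3_{+1}(L \,\#\, K_n)\big) = \cC(+,-j,+,-k).
\]
\end{proposition}

\begin{proof}
Abbreviate $A_s = A_s(L)$ and $D = -2V_0(L)$. By (a), (b), and (c), it suffices to study the part in Alexander grading zero of the tensor product of the complex of $L$ with $\cB_n$. This is
\[
\cA = A_0 \alpha \oplus A_0 \beta \oplus A_{-n}\gamma \oplus A_n \delta \oplus A_0 \epsilon.
\]
Filter $\cA$ by $F_0 \subset F_1 \subset F_2 = \cA$, where $F_0 = A_0\epsilon$ and $F_1$ is the sum of all the pieces other than $A_0 \beta$. Both $\partial$ and $\iota$ preserve this filtration. On $\cB_n$, the map $\Phi$ sends $\beta$ to $\cU^{n-1}\gamma$, sends $\delta$ to $\cU^{n-1}\epsilon$, and kills the other generators. So the term $\Psi \otimes \Phi$ strictly lowers the filtration.

We first find a reduced model for $\cA$. By (d), each of the five pieces is homotopy equivalent to a single copy of $\F[U]$. Call the generators $x, p, q, q', e$, in the order above. Their gradings are
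\[
\gr x = \gr p = D, \qquad \gr q = \gr q' = D + 2j - 1, \qquad \gr e = D + 2n - 2.
\]
The maps $\cU^n$ and $\cV^n$ between the pieces are nonzero on homology, so they are the powers of $U$ dictated by these gradings. The only other term that could arise in transferring the differential goes from $p$ to $e$, and it vanishes by parity. Thus $\cA$ is homotopy equivalent to the complex with
\[
\partial x = \partial e = 0, \qquad \partial p = U^j(q + q'), \qquad \partial q = \partial q' = U^k e.
\]
This complex is reduced, since $j, k > 0$. Put $z = q + q'$. Then $\Hhat = H_*(\cA/U)$ has basis $x, p, z, q, e$. In particular, the spectral sequence of the filtration on $\cA/U$ degenerates at the homology of the associated graded complex.

It remains to compute $\omega$ modulo $U$, which is the action of $1 + \iota$ on $\Hhat$. This action preserves the grading and squares to zero. Since $e$ is alone in its grading, $\omega e = 0$. We claim that $\omega$ is nonzero on both $\operatorname{span}\{x,p\}$ and $\operatorname{span}\{z,q\}$.

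For the first, let $\pi_\alpha, \pi_\beta \colon \cA \to A_0$ take the coefficients of $\alpha$ and $\beta$. These are chain maps, and (b) and (c) give
\[
\pi_\alpha \circ \iota = \iota_L \circ (\pi_\alpha + \pi_\beta).
\]
The involution $\iota_L$ acts as the identity on $H_*(A_0/U) \cong \F$. Hence $\pi_\alpha \omega = \pi_\beta$ on $\Hhat$. As $\pi_\beta(p) \neq 0$, we get $\omega p \neq 0$.

For the second, the only pieces contributing to $\Hhat$ in odd grading are $A_{-n}\gamma$ and $A_n \delta$, and both lie in $F_1/F_0$. By the degeneration of the spectral sequence, $\operatorname{span}\{z,q\}$ is $\iota$-equivariantly identified with
\[
H_*(A_{-n}/U)\gamma \oplus H_*(A_n/U)\delta.
\]
On $F_1/F_0$, the involution exchanges these two summands. So $\omega$ is nonzero here also.

Finally, $\iota$ is a chain map over $\F[U]$, so it preserves the image of $H_*(\cA) \to \Hhat$. In gradings $D$ and $D + 2j - 1$, this image is spanned by $x$ and by $z$, respectively. Since $\omega$ is nilpotent, we have $\omega x = \omega z = 0$. A nonzero square-zero endomorphism of a plane has image equal to its kernel. Therefore $\omega p = x$ and $\omega q = z$.

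After shifting gradings by $-D$, the basis $(T_0, \ldots, T_4) = (x, p, z, q, e)$ identifies our model with $\cC(+,-j,+,-k)$.
\end{proof}

\begin{corollary}\label{cor:Y}
For $1 \leq j < k$ with $j + k$ odd, we have $\hhat(Y_{j,k}) = \cC(+,-j,+,-k)$.
\end{corollary}

\begin{proof}
The L-space knot $L = T_{2,4j-1}$ has genus $2j - 1$ and $V_0(L) = j$. Since $n = j + k$ exceeds the genus, $V_n(L) = 0$. Now apply Proposition~\ref{prop:surgery}.
\end{proof}

\section{Examples and further discussion}\label{sec:6}

\subsection{Examples}

\begin{example}
Theorem~\ref{thm:trunc} fails for initial segments. By \cite[Theorem 8.1]{DHST}, we have $X_1 + X_2 = \cC(-,2,-,1)$. The longest $1$-short initial segments of $X_1$, $X_2$, and $X_1 + X_2$ are $X_1$, $0$, and $0$. The corresponding final segments are $X_1$, $0$, and $X_1$.
\end{example}

\begin{example}
For $j < k$, it is computed in \cite[Example 8.2]{DHST} that
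\[
\cC(-,-j) + \cC(-,-k) = \cC(-,-j,-,j,+,-k,-,-j).
\]
The right-hand side is not a concatenation of the summands, but $\tr_j$ of it is $\cC(-,-j)$, as Theorem~\ref{thm:trunc} predicts. Two symbols $\pm j$ precede the symbol $-k$, and their contributions to $\psi_{j,k}$ cancel.
\end{example}

\begin{remark}\label{rem:old}
Besides the $d$-invariant and the $\phi_j$, one more Heegaard Floer homomorphism was previously known. This is Rostovtsev's
\[
P_\omega = \#\{i : a_i = +\} - \#\{i : a_i = -\},
\]
which he obtained by viewing standard complexes as immersed arcs \cite{Rostovtsev}. Suppose that a combination $s\, d + t P_\omega + \sum_j c_j \phi_j$ vanishes on $\SF$. Evaluating it on the Poincar\'e sphere gives $s = 0$, and evaluating it on $X_i$ then gives $c_i = t$. So these invariants yield only the multiples of $P_\omega + \sum_j \phi_j$ on $\Th/\SF$. That homomorphism vanishes on every $Y_{j,k}$.
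\end{remark}

\subsection{Other quotients}
The same homomorphisms survive in some smaller quotients.

\begin{corollary}
Fix $N \geq 0$. Let $\Theta_N$ be generated by $\AR$ together with all homology spheres $Y$ for which $U^N \cdot \mathit{HF}_{\mathrm{red}}(Y) = 0$. Then the $Y_{j,k}$ with $k > N$ form a basis for a free direct summand of $\Th/\Theta_N$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:background}(2), the homology of the standard complex $\hhat(Y)$ injects into $\mathit{HF}^-(Y)$. If $U^N \cdot \mathit{HF}_{\mathrm{red}}(Y) = 0$, this complex is therefore $N$-short, and $\psi_{j,k}$ vanishes on it for $k > N$. The proof of Theorem~\ref{thm:explicit} now applies.
\end{proof}

The next application follows the passage from surgeries to branched covers in \cite{HHSZ1}.

\begin{corollary}
The quotient of the smooth knot concordance group by the span of all knots whose double branched cover is Seifert fibered or an L-space has a direct summand isomorphic to $\Z^\infty$.
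\end{corollary}

\begin{proof}
The $\iota$-complex is additive, and is a $\Z/2\Z$-homology cobordism invariant up to local equivalence, for $\Z/2\Z$-homology spheres \cite{HMZ}. So $K \mapsto \vec{g}(\Sigma_2(K))$ is a concordance homomorphism. It vanishes if $\Sigma_2(K)$ is an L-space. A Seifert fibered $\Z/2\Z$-homology sphere is an almost-rational plumbed manifold up to orientation, and its class is a linear combination of the $X_i$ \cite{DS}. So the homomorphism vanishes in that case as well.

The knot in \eqref{eq:Y} is a connected sum of torus knots, and is thus strongly invertible. By \cite{Montesinos}, each $Y_{j,k}$ is the double branched cover of a knot. Our homomorphism is therefore onto $\Z^\infty$, and so it splits.
\end{proof}

The subgroup in this corollary contains all torus knots, Montesinos knots, and quasi-alternating knots.

\subsection{Concluding remarks}
The $\psi_{j,k}$ are linearly independent on $\Ihat$, as one sees by evaluating them on the complexes $X_k$ and $\cC(+,-j,+,-k)$. For $j < k$, we have realized the latter by homology spheres only when $j + k$ is odd. This restriction comes from the parity hypothesis in fact (c) of Section~\ref{sec:5}, and we have not tried to remove it.

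Each $Y_{j,k}$ is a graph manifold, since it is surgery on a connected sum of torus knots. Our summand thus lies in the image of the subgroup $\Theta_G$ generated by graph manifolds. The quotient $\Th/\Theta_G$ is nontrivial by \cite{MNT}, but the results of this paper say nothing about its summands.

\begin{thebibliography}{99}

\bibitem{DHST}
I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. \textbf{172} (2023); arXiv:1810.06145.

\bibitem{DS}
I.~Dai and M.~Stoffregen, \emph{On homology cobordism and local equivalence between plumbed manifolds}, Geom. Topol. \textbf{23} (2019).

\bibitem{FS}
R.~Fintushel and R.~Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. \textbf{61} (1990).

\bibitem{Froyshov}
K.~Fr{\o}yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology \textbf{41} (2002).

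\bibitem{Furuta}
M.~Furuta, \emph{Homology cobordism group of homology $3$-spheres}, Invent. Math. \textbf{100} (1990).

\bibitem{HHSZ1}
K.~Hendricks, J.~Hom, M.~Stoffregen, and I.~Zemke, \emph{Surgery exact triangles in involutive Heegaard Floer homology}, arXiv:2011.00113.

\bibitem{HHSZ2}
K.~Hendricks, J.~Hom, M.~Stoffregen, and I.~Zemke, \emph{On the quotient of the homology cobordism group by Seifert spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022); arXiv:2103.04363.

\bibitem{HM}
K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017).

\bibitem{HMZ}
K.~Hendricks, C.~Manolescu, and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. \textbf{24} (2018).

\bibitem{MNT}
B.~Mares, Y.~Nozaki, and M.~Taniguchi, \emph{The homology cobordism group is not generated by graph homology $3$-spheres}, arXiv:2609.15415.

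\bibitem{Montesinos}
J.~M.~Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, in Knots, groups, and $3$-manifolds, Ann. of Math. Studies \textbf{84}, 1975.

\bibitem{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem{Rostovtsev}
D.~Rostovtsev, \emph{Almost $\iota$-complexes as immersed curves}, arXiv:2012.07189.

\bibitem{Savk}
O.~\c{S}avk, \emph{A survey of the homology cobordism group}, Bull. Amer. Math. Soc. \textbf{61} (2024); arXiv:2209.10735.

\bibitem{Zemke}
I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. London Math. Soc. \textbf{119} (2019).

\end{thebibliography}

\end{document}
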